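# Smooth affine connections on closed surfaces with a dense orbit of local isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a $C^\infty$ affine connection on a surface which is locally homogeneous on a dense open set is real-analytic. This fails in dimension three. We then classify all such connections on closed surfaces, allowing torsion and non-orientability. The result extends both the classification of locally homogeneous connections by Guillot and Sánchez Godinez and the classification of analytic torsion-free quasihomogeneous connections by Dumitrescu and Guillot.

## 1. Introduction

Surfaces are connected. Connections are $C^\infty$ and may have torsion. For a connection $\nabla$ on a surface $S$, let $\mathfrak k_p$ be the Lie algebra of germs at $p$ of *Killing fields*, the vector fields whose flows preserve $\nabla$. Put
$$U=\{p\in S:\ \mathfrak k_p\text{ spans }T_pS\},\qquad Z=S\setminus U .$$
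The connection is *locally homogeneous* if $U=S$, and *quasihomogeneous* if the open set $U$ is dense. Different components of $U$ are not assumed to be locally isomorphic. By Gromov's open-dense orbit theorem [Gr, 3.3.A; Pe], $\nabla$ is quasihomogeneous whenever its pseudogroup of local isometries has a dense orbit.

### Previous results

The best classifications known to me are the following two.

* **Guillot and Sánchez Godinez** [GS, Theorem 1], refining Opozda [Op]. A locally homogeneous connection on a closed orientable surface is torsion-free and flat, or the Levi-Civita connection of a Riemannian metric of constant curvature, or the quotient by a lattice of a translation-invariant connection on $\mathbf R^2$. The flat tori are described in [NY].
* **Dumitrescu and Guillot** [DG, Theorem 3]. A *real-analytic, torsion-free*, quasihomogeneous connection on a closed *orientable* surface, if not locally homogeneous, is a quotient of a connection on $\mathbf R^2$ from a family indexed by two integers $\ge2$. We write $M(n_0,n_1)$ for these spaces.

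The second theorem relies on the analytic continuation of Killing fields, which is not available for general smooth connections. For Lorentz 3-manifolds, the analogous passage from analytic to smooth is posed as a problem in [DM, Question 1] and partly carried out in [Fr].

### New results

**Theorem A.** *Let $\nabla$ be a quasihomogeneous $C^\infty$ connection on a surface $S$, compact or not. Then $\nabla$ is real-analytic in some analytic atlas compatible with the smooth structure. If $Z\neq\emptyset$, the local Killing algebra is $\mathfrak{aff}(\mathbf R)$ or $\mathfrak{sl}_2(\mathbf R)$.*

**Theorem B.** *Let $\nabla$ be a quasihomogeneous $C^\infty$ connection, with arbitrary torsion, on a closed surface $S$, orientable or not. Then one of the following holds.*

1. *$\nabla$ is torsion-free and flat.*
2. *$\nabla$ is the Levi-Civita connection of a Riemannian metric of constant curvature.*
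3. *$S$ is a quotient of $\mathbf R^2$ by a group of Euclidean motions, and $\nabla$ is induced by a translation-invariant connection.*
4. *$(S,\nabla)=M(n_0,n_1)/\Lambda$ for integers $n_0,n_1\geq2$, where $\Lambda$ is a torsion-free discrete cocompact subgroup of $\operatorname{Aut}M(n_0,n_1)\cong\mathbf R\times D_\infty$.*

*Conversely, in all four cases the pseudogroup of local isometries has an open dense orbit. It fails to be transitive exactly in case 4, which occurs on the torus and on the Klein bottle for every $(n_0,n_1)$.*

Thus "transitive" in [GS] is weakened to "has a dense orbit", and the three italicized hypotheses of [DG] are removed. The spaces $M(n_0,n_1)$ are due to [DG]. What is new is that the list is complete in this generality.

**Corollary.** *Let $\nabla$ be a $C^\infty$ connection on a closed surface $S$.*

* *If $\nabla$ is quasihomogeneous and has nonzero torsion somewhere, it is of type 3.*
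* *If $\nabla$ is quasihomogeneous and $\chi(S)\ne0$, it is of type 2.*
* *If $\operatorname{Aut}(S,\nabla)$ has a dense orbit, then $\nabla$ is locally homogeneous.*

The last statement settles, for smooth connections on closed surfaces, the question whether Gromov's open dense set is the whole manifold [Fr, Question 1.2].

Section 8 shows that Theorem A fails in dimension three and that Theorem B fails in every finite regularity. It also shows that, apart from one degenerate class, quasihomogeneity follows from the mere existence of two local Killing fields on a dense set.

Three ideas are borrowed: working where the Killing algebra has minimal dimension [Fr], reducing to two-dimensional subalgebras [DG], and excluding holonomies by invariant submersions [GS]. The main new tool is the one-sided normal form of Proposition 3. The classification theorems of [DG] are not used in the proofs.

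## 2. Preliminaries

In dimension two, torsion and curvature can be written as
$$T(X,Y)=\tau(X)Y-\tau(Y)X,\qquad R(X,Y)V=\operatorname{Ric}(Y,V)X-\operatorname{Ric}(X,V)Y,$$
where $\tau$ is a 1-form. Let $\mathcal T=\{\nabla^j\tau,\nabla^j\operatorname{Ric}:j\ge0\}$. All these tensors are covariant.

Let $K_p$ be the space of 1-jets at $p$ of vector fields $X$ such that $(\mathcal L_X\sigma)(p)=0$ for all $\sigma\in\mathcal T$. Its dimension is upper semicontinuous. It depends only on the family $(\sigma(p))_{\sigma\in\mathcal T}$ up to linear isomorphism.

The Killing equation expresses the second derivatives of a field linearly in terms of its 1-jet. So the 1-jets of Killing fields are the parallel sections of a smooth linear connection $\mathcal D$ on $J^1TS$. We use the following known facts.

**(F1)** [No, Am, Gr] On an open set where $\dim K$ is constant, $K$ is a flat $\mathcal D$-parallel subbundle. There $\mathfrak k_p\cong K_p$, and Killing fields form a locally constant sheaf. The dimension is constant on each component of $U$, and on each connected open set where $\nabla$ is analytic.

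**(F2)** A Killing field is a Jacobi field, for the symmetric part of $\nabla$, along every geodesic. If it vanishes at $p$, it is therefore linear in normal coordinates at $p$.

**(F3)** [GS, Theorem 3; see also AK] If $p\in U$ and $\nabla$ is not torsion-free and flat near $p$, then $\mathfrak k_p$ is one of the following:

* a two-dimensional algebra;
* $\mathfrak{so}(3)$ or $\mathfrak{sl}_2(\mathbf R)$;
* the four-dimensional algebra spanned, in suitable coordinates, by $x\partial_x$, $\partial_y$ and the fields $h(y)\partial_x$, where $h$ solves a fixed second-order linear equation with constant coefficients.

Call a point $q$ *degenerate* if all $\sigma(q)$, $\sigma\in\mathcal T$, are multiples of tensor powers of one covector $\theta\neq0$. This is a closed condition. At a degenerate point, $K_q$ contains the two-dimensional stabilizer of $\theta$ in $\mathfrak{gl}(T_qS)$. Conversely, $q$ is degenerate if some Killing field vanishes at $q$ with exactly one nonzero eigenvalue.

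**Lemma 1.** *Let $V\subset U$ be a connected open set with two-dimensional Killing algebra, and let $(e_1,e_2)$ be a frame on $V$ invariant under this algebra. Let $q_j\in V$ converge in $S$, and let $M_j$ be the matrix of the frame at $q_j$ in a chart about the limit. Then it is impossible that $\|M_j\|^N\det M_j\to0$ for all $N\geq0$.*

*Proof.* Suppose otherwise. Choose unit vectors $v_j\in\mathbf R^2$ with $\|M_jv_j\|\le|\det M_j|^{1/2}$, and assume $v_j\to v$. Each $\sigma\in\mathcal T$ is bounded near the limit point and has constant components in the frame. Inserting $M_jv_j$ in one slot and frame vectors in the others gives numbers tending to $0$. Hence $v^1e_1+v^2e_2$ annihilates every $\sigma$ in every slot. So the points of $V$ are degenerate and have nontrivial isotropy, a contradiction. ∎

**Lemma 2.** *Suppose that $\mathfrak k_p\cong\mathfrak{sl}_2(\mathbf R)$.*

(a) *If $p\in Z$, then in normal coordinates $\mathfrak k_p$ consists of the traceless linear fields.*

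(b) *If $p\in U$, each two-dimensional subalgebra has rank two on a dense subset of a neighbourhood of $p$.*

*Proof.* (a) By (F2), it suffices to exclude that the local orbit $O$ of $p$ is a curve. In that case the isotropy is two-dimensional and nonabelian, so it contains $x\partial_y$ in suitable normal coordinates. This field is tangent to $O$, so $x$ is locally constant on $O\cap\{x\ne0\}$. Hence $x=0$ on $O$. The fields vanishing on $O$ then form a nonzero proper ideal, which is impossible.

(b) A two-dimensional subalgebra of rank less than two on an open set contains the isotropy lines of all points of that set. These lines span a nonzero ideal, again a contradiction. ∎

## 3. A one-sided normal form

**Proposition 3.** *Let $\nabla$ be a smooth connection near $p$. Let $\Omega$ be either a neighbourhood of $p$ or an open coordinate disc with $p$ on its boundary. Let $A,B$ be smooth vector fields near $p$ that are linearly dependent at $p$. Suppose that on $\Omega$ they are Killing, satisfy $[B,A]=B$, and are independent on a dense subset.*

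*Then there are a smooth chart $(x,y)$ about $p=(0,y_0)$ and an open set $\Omega'\subset\Omega$, with $p\in\overline{\Omega'}$, on which the Christoffel symbols are polynomials and*
$$B=x^\varepsilon\partial_y,\qquad A=-\frac1n\Big(x\partial_x+(cx^{-k}-ky)\partial_y\Big).\tag{1}$$
*Here $\varepsilon\in\{0,1\}$, $k\in\mathbf R$, $n=k+\varepsilon\ne0$, and $c=0$ unless $-k$ is a nonnegative integer. If $\Omega$ is a neighbourhood of $p$, so is $\Omega'$.*

*Proof.* In Steps 1–4 we obtain
$$B=x^\varepsilon\partial_y,\qquad A=-\frac1n\Big(x\partial_x+(g(x)-ky)\partial_y\Big)\tag{2}$$
with $g$ smooth.

**Step 1: both fields vanish at $p$.** In normal coordinates, $\Omega$ contains a small open sector with vertex $p$. The Jacobi equation holds up to $p$ along its rays, so $A$ and $B$ equal their linear parts on the sector. If $\Omega$ is a neighbourhood of $p$, this holds near $p$.

The bracket relation makes $B$ nilpotent. In suitable linear coordinates,
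$$B=x\partial_y,\qquad A=\alpha x\partial_x+\big((\alpha+1)y+\beta x\big)\partial_y,$$
and $\alpha\neq0$ by independence. This is (2). Changing both signs and shrinking the sector if necessary, we may assume that it lies in $\{x>0\}$.

**Step 2: reduction in the other cases.** Let $X=B$ if $B(p)\ne0$, and $X=-A$ otherwise. Choose coordinates centred at $p$ in which $X=\partial_y$ and the $x$-axis is an affinely parametrized geodesic lying in $\Omega$ for small $x>0$.

Consider the open set of points $(x,y)$, $x>0$, joined to $(x,0)$ by a vertical segment in $\Omega$. It accumulates at $p$. On it the Christoffel symbols do not depend on $y$, and the bracket relation gives
$$\begin{aligned}A&=a(x)\partial_x+(y+b(x))\partial_y&&\text{if }X=B,\\ B&=e^y\big(a(x)\partial_x+b(x)\partial_y\big)&&\text{if }X=-A.\end{aligned}$$
Use the values on $y=0$ and these formulas to redefine $\nabla,A,B$ on a full neighbourhood of $p$. Nothing changes on the open set just described. If $\Omega$ is a neighbourhood of $p$, nothing changes near $p$.

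The new objects are smooth and satisfy $[B,A]=B$. Both fields are Killing on $\{x>0\}$, since the Killing equations depend on $y$ at most through a factor $e^y$. Moreover $a(0)=0$, and $a$ does not vanish identically on any interval $(0,\delta)$.

**Step 3: the case $X=B$.** The field $A-b(0)B$ vanishes at $p$ with eigenvalues $a'(0)$ and $1$, the latter with eigenvector $\partial_y$. Suppose $a'(0)=0$. Then the kernel of the linear part contains a vector pointing into $\{x>0\}$. By the Jacobi equation, the field vanishes along the corresponding geodesic. So $a=0$ on some $(0,\delta)$, which is false.

Thus $a$ has a simple zero. An increasing smooth change of $x$ makes $a(x)\partial_x$ linear, and we obtain (2) with $\varepsilon=0$.

**Step 4: the case $X=-A$.** Now $a(0)=b(0)=0$. Write the symmetric part of the connection as
$$\nabla^{\rm sym}_{\partial_x}\partial_x=0,\quad \nabla^{\rm sym}_{\partial_x}\partial_y=C\partial_x+D\partial_y,\quad \nabla^{\rm sym}_{\partial_y}\partial_y=E\partial_x+F\partial_y,$$
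where $C,D,E,F$ are smooth functions of $x$. Four of the Killing equations for a field $\xi\partial_x+\eta\partial_y$ are
$$\begin{aligned}
\xi_{xx}+2C\eta_x&=0,\\
\xi_{xy}-D\xi_y+E\eta_x+C\eta_y+C'\xi&=0,\\
\eta_{xy}+D\xi_x+(F-C)\eta_x+D'\xi&=0,\\
\eta_{yy}+2D\xi_y-E\eta_x+F\eta_y+F'\xi&=0.
\end{aligned}\tag{3}$$
Apply them to $B$ on $x\geq 0$. The first, the third, and the sum of the second and fourth give
$$a''+2Cb'=0,\qquad (F+1-C)b'+(aD)'=0,$$
$$a'+(C+F+1)b+a(C'+F'+D)=0 .$$
The last equation shows that $a'(0)=0$. The 1-jet of $B$ is $\mathcal D$-parallel along the positive $x$-axis, so it is nonzero at $p$. Hence $b'(0)\ne0$.

The first two equations give $(C+F+1)b'=-a''-(aD)'$. Multiplying the last one by $b'$, we get
$$ba''-a'b'=-b(aD)'+ab'(C'+F'+D).$$
So the smooth function $z=a'/b$ satisfies, for $x>0$,
$$z'=-Dz+h\,\frac a{b^2}$$
with $h$ smooth. Put $m(x)=\max_{[0,x]}|z|$. Since $a=\int_0^xbz$, we have $|a|/b^2\le{\rm const}\cdot m$, and hence $|z'|\le{\rm const}\cdot m$. If $z(0)=0$, then $m(x)\le{\rm const}\cdot x\,m(x)$. This forces $z=0$ and $a=0$ on some $(0,\delta)$, which is false. Thus $a$ has a zero of order exactly two.

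Consequently $(a/b)\partial_x$ is smooth with a simple zero. After an increasing change of $x$ it equals $\kappa x\partial_x$, with $\kappa\ne0$. The function $\tilde x=xe^{-\kappa y}$ satisfies $B\tilde x=0$ and $A\tilde x=\kappa\tilde x$. In the coordinates $(\tilde x,y)$ we have $B=\tilde x\varphi\,\partial_y$, with $\varphi$ smooth and nowhere zero. Choose $\tilde y$ with $\partial_y\tilde y=1/\varphi$. Then $B=\tilde x\partial_{\tilde y}$, and the bracket relation gives
$$A=\kappa\tilde x\partial_{\tilde x}+\big((1+\kappa)\tilde y+g_0(\tilde x)\big)\partial_{\tilde y}.$$
This is (2) with $\varepsilon=1$.

**Step 5: normalizing $g$.** Replacing $y$ by $y+q(x)$ changes $g$ to $g+xq'+kq$. A polynomial $q$ removes any finite set of Taylor terms of $g$, except a term $cx^{-k}$. A remainder $r=O(x^N)$ with $N+k>0$ is removed by the smooth function
$$q(x)=-\int_0^1r(vx)\,v^{k-1}\,dv .$$
This gives (1).

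**Step 6: the Christoffel symbols are polynomials.** On $\{x>0\}$ put
$$s=x^{-n},\qquad t=yx^{-\varepsilon}-cx^{-n}\log x .$$
Then $A=s\partial_s+t\partial_t$ and $B=\partial_t$. On a connected open set where these fields are Killing, the Christoffel symbols in the coordinates $(s,t)$ are constant multiples of $1/s$. The Jacobian of $(s,t)$ is triangular, and its diagonal entries are nonzero multiples of powers of $x$. So each Christoffel symbol $f$ in the coordinates $(x,y)$ is a finite linear combination of functions
$$x^\alpha(\log x)^iy^j,\qquad\alpha\in\mathbf R,\quad i,j\in\mathbf Z_{\ge0}.$$
This holds on a region containing a sector with vertex $p$, and $f$ is smooth at $p$. For $v$ in an interval, write
$$f(x,y_0+vx)=\sum_{\beta,i}x^\beta(\log x)^iP_{\beta,i}(v).$$
By uniqueness of asymptotic expansions as $x\to0^+$, only terms with $i=0$ and $\beta\in\mathbf Z_{\ge0}$ occur, and they are the homogeneous Taylor terms of $f$ at $p$. The sum is finite. So $f$ is a polynomial on the sector, and by analyticity on the whole region.

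If $\Omega$ is a neighbourhood of $p$, the same argument applies to $\{x<0\}$, using the chart $(-x,(-1)^\varepsilon y)$. The two polynomials agree, since both equal the Taylor series of $f$ at $p$. ∎

## 4. Proof of Theorem A

Let $d=\min_S\dim K$, and let $W$ be a component of the open set $S_{\min}=\{\dim K=d\}$. By (F1), Killing fields form a locally constant sheaf on $W$, with fibre $\mathfrak g$. The only consequence of quasihomogeneity that we use is
$$U\cap W\text{ is dense in }W.\tag{H}$$

Every nonempty proper open subset of $S$ contains a round coordinate disc $\Delta$ with a boundary point $p$ outside that subset. Suppose $\Delta\subset W$, and identify $\mathfrak g$ with the Killing algebra of $\Delta$. Radial $\mathcal D$-parallel transport from the centre extends these fields smoothly to a neighbourhood of $\overline\Delta$. The extensions need not be Killing outside $\Delta$. The 1-jet at $p$ is injective on $\mathfrak g$, so the subalgebra $\mathfrak g_p$ of fields vanishing at $p$ embeds in $\mathfrak{gl}(T_pS)$.

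**Observation.** *If $\mathfrak g$ spans $T_pS$, then $\dim K_p=d$.*

Indeed, choose $X\in\mathfrak g$ pointing into $\Delta$ at $p$. We have $\mathcal L_X\sigma=0$ on $\overline\Delta$ for all $\sigma\in\mathcal T$. So the flow of $X$ identifies the tensors at $p$ with those at a point of $\Delta$.

**Case 1: $\mathfrak g$ is neither $\mathfrak{aff}(\mathbf R)$ nor $\mathfrak{sl}_2(\mathbf R)$.** Let $W'$ be a component of $U$ meeting $W$. By (F1), $W'\subset W$. Suppose $W'\ne S$, and take $\Delta\subset W'$ and $p\in\partial\Delta\setminus W'$. We show that $\mathfrak g$ spans $T_pS$, going through the list (F3).

* In the flat torsion-free case, $\dim\mathfrak g=6$ and $\dim\mathfrak g_p\le4$.
* The algebra $\mathfrak{so}(3)$ has no two-dimensional subalgebra and does not embed in $\mathfrak{gl}_2(\mathbf R)$. So $\dim\mathfrak g_p\le1$.
* If $\mathfrak g$ is two-dimensional and abelian, a basis of $\mathfrak g$ is a bounded invariant frame on $\Delta$. By Lemma 1, its determinant is nonzero at $p$.
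* Suppose $\dim\mathfrak g=4$. In the coordinates of (F3), $dy$ is invariant, and every isotropy algebra contains a field with linear part $\operatorname{diag}(1,0)$. So every invariant covariant tensor is a constant multiple of a power of $dy$. Let $\Phi=\tau\otimes\tau$ if $\tau\neq0$ on $\Delta$, and $\Phi=\operatorname{Ric}$ otherwise. Locally on $\Delta$ we have $\Phi=\pm\theta\otimes\theta\ne0$ and $\nabla\theta=c_0\,\theta\otimes\theta$, with $|c_0|$ constant. Since $\Phi$ is bounded on $\overline\Delta$, we get $\|\nabla\Phi\|\le{\rm const}\cdot\|\Phi\|$. Gronwall's inequality gives $\Phi(p)\ne0$. Thus $\mathfrak g_p$ fixes a nonzero covector, and $\dim\mathfrak g_p\le2$.

By the Observation, $p\in S_{\min}$. By (F1), the elements of $\mathfrak g$ extend as Killing fields around $p$. So $p\in U$, and therefore $p\in W'$, a contradiction. Hence $U=W=S$.

**Case 2: $\mathfrak g$ is $\mathfrak{aff}(\mathbf R)$ or $\mathfrak{sl}_2(\mathbf R)$.** Suppose $W\ne S$, and take $\Delta\subset W$ and $p\in\partial\Delta\setminus W$. Then $\dim K_p>d$.

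By (H) and Lemma 2(b), there are $A,B\in\mathfrak g$ with $[B,A]=B$ that are independent on a dense subset of $\Delta$. By the Observation, they are dependent at $p$. Proposition 3 provides a polynomial connection $\nabla'$ that agrees with $\nabla$ on an open set $\Omega'\subset\Delta$ accumulating at $p$. The two connections have the same Taylor series at $p$. Applying (F1) to $\nabla'$, we obtain for $q\in\Omega'$
$$\dim K_p(\nabla)=\dim K_p(\nabla')=\dim K_q(\nabla')=d,$$
a contradiction. Hence $W=S$.

It remains to produce the atlas. Near a point of $Z$ we are in Case 2, and Proposition 3 now applies on a full neighbourhood. It gives a chart in which $\nabla$ is polynomial. Near a point of $U$, the transitive Killing algebra is analytic in canonical coordinates, and so is any connection it preserves. Transition maps between charts in which $\nabla$ is analytic are analytic, because they commute with the exponential maps. ∎

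## 5. Local structure when the Killing algebra is $\mathfrak{aff}(\mathbf R)$

In this section $\nabla$ is quasihomogeneous, and its Killing algebra has a basis $A,B$ with $[B,A]=B$.

On a simply connected domain in $U$, the fields commuting with $A$ and $B$ form a two-dimensional Lie algebra $\mathfrak e$, closed under $(e,e')\mapsto\nabla_ee'$. Locally $A=s\partial_s+t\partial_t$, $B=\partial_t$ and $\mathfrak e=\langle s\partial_s,s\partial_t\rangle$.

Call a basis of $\mathfrak e$ *admissible* if $[e_1,e_2]=e_2$. The other admissible bases are $(e_1+w_0e_2,\kappa e_2)$, with constants $w_0$ and $\kappa\ne0$. If $(\theta^1,\theta^2)$ is the dual coframe, then $\theta^1(A)=1$ and $\theta^1(B)=0$. The functions $u=\theta^2(B)$ and $w=\theta^2(A)$ satisfy
$$u\ne0,\qquad Au=-u,\qquad Bu=0,\qquad Aw=0,\qquad Bw=u.\tag{4}$$
It follows that $s=1/|u|$ and $t=sw$ are local coordinates in which $e_1=s\partial_s$ and $e_2=s\partial_t$.

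Call $f\in\mathfrak e$ *special of type* $(\lambda,\mu)$, where $\lambda>0$ and $0\le\mu\le\frac12$, if $\theta^1(f)=1$, $\nabla_ff=-\lambda f$, and
$$\nabla_ef\equiv-\mu e,\qquad T(f,e)\equiv0\pmod f\qquad\text{for all }e\in\mathfrak e .$$

**Lemma 4.** *Let $f_0\ne f_1$ be special, of types $(\lambda_0,\mu_0)$ and $(\lambda_1,\mu_1)$. Then $T=0$ and*
$$\nabla_{f_i}f_i=-\lambda_if_i,\qquad\nabla_{f_i}f_j=-\mu_jf_i+(1-\mu_i)f_j\quad(i\ne j).\tag{5}$$
*For $e=f_1-f_0$ we have*
$$\nabla_ee\equiv Qe\pmod{f_0},\qquad Q=2\mu_0-1-\lambda_1<0.\tag{6}$$
*There is no third special element.*

*Proof.* The vector $T(f_0,f_1)$ is a multiple of both $f_0$ and $f_1$, so it vanishes. Hence
$$\nabla_{f_0}f_1-\nabla_{f_1}f_0=[f_0,f_1]=f_1-f_0 .$$
With the defining congruences this gives (5), and (6) follows by expansion.

Three special elements would lie on the affine line $\theta^1=1$. Let $f_0$ be the middle one. The other two are $f_0+e$ and $f_0-\rho e$ with $\rho>0$. Replacing $e$ by $-\rho e$ in the congruence (6) replaces $Q$ by $-\rho Q$. These numbers cannot both be negative. ∎

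**Lemma 5.** *Let $p\in Z$, and take the chart of Proposition 3 on a neighbourhood of $p$. Then $k>0$, $c=0$, and $Z=\{x=0\}$ in this chart. On each side of $Z$, the fields*
$$e_1=-\tfrac1n(x\partial_x+\varepsilon y\partial_y),\qquad e_2=|x|^{-k}\partial_y\tag{7}$$
*form an admissible basis, for which $u=x^\varepsilon|x|^k$ and $w=|x|^ky$. The field $e_1$ is special of type $(1/n,\varepsilon/n)$.*

*Proof.* By (1), $Z=\{x=0\}$. With $s,t$ as in Step 6, $(A-tB,\,sB)$ is an invariant frame on $\{x>0\}$. If $k\le0$, its entries are $O(|\log x|)$ and its determinant is $O(x)$, contrary to Lemma 1. So $k>0$ and $c=0$.

A direct computation shows that (7) is admissible, with dual coframe
$$\theta^1=-n\,\frac{dx}x,\qquad\theta^2=|x|^k\Big(dy-\varepsilon y\frac{dx}x\Big).$$
This gives the formulas for $u$ and $w$.

Let $\nabla^0$ be the flat connection of the chart. The fields $A,B$ are affine, so the polynomial tensor $\Gamma=\nabla-\nabla^0$ has constant components in the frame (7) on each side. By analyticity this holds on each entire half-plane, so we may evaluate along $y=0$. There the components
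$$\theta^1\Gamma(e_1,e_1),\quad\theta^2\Gamma(e_1,e_1),\quad\theta^2\Gamma(e_1,e_2),\quad\theta^2\Gamma(e_2,e_1)$$
are $O(|x|)$. They therefore vanish. On each side,
$$\Gamma=(\alpha\,\theta^1\otimes\theta^2+\beta\,\theta^2\otimes\theta^1)\otimes e_1+\theta^2\otimes\theta^2\otimes(\gamma e_2+\delta e_1)\tag{8}$$
with constants $\alpha,\beta,\gamma,\delta$. Also
$$\nabla^0_{e_1}e_1=-\tfrac1ne_1,\qquad\nabla^0_{e_2}e_1=-\tfrac\varepsilon ne_2,\qquad\nabla^0_{e_2}e_2=0 .$$
So $e_1$ satisfies the equations of a special element of type $(1/n,\varepsilon/n)$.

It remains to check that $\varepsilon/n\le\frac12$. Otherwise $\varepsilon=1$ and $0<k<1$. Along $y=0$, three of the Christoffel symbols are $\alpha|x|^k$, $\beta|x|^k$ and $\gamma|x|^k$, so $\alpha=\beta=\gamma=0$. Then $\Gamma^y_{xx}=-\frac\delta n|x|^{2k-2}y^3$ forces $\delta=0$. Thus $\nabla=\nabla^0$, a contradiction. ∎

## 6. The spaces $M(n_0,n_1)$

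We construct the spaces of [DG] in a form suited to our proof. Fix integers $n_0,n_1\ge2$ and extend them to a 2-periodic sequence $(n_j)_{j\in\mathbf Z}$. Write $n_j=k_j+\varepsilon_j$ with $k_j$ even and $\varepsilon_j\in\{0,1\}$. Put $\lambda_j=1/n_j$ and $\mu_j=\varepsilon_j/n_j$. Let
$$N_j=\{(x,y):\ y>0,\ x^{k_j}y<1\}.$$
The functions $s=|x|^{-n_j}$ and $w=x^{k_j}y$ identify each half $\{\pm x>0\}$ of $N_j$ with $(0,\infty)\times(0,1)$. Glue the right half of $N_j$ to the left half of $N_{j+1}$ by
$$(s,w)\mapsto(s,1-w).$$
Call the result $M=M(n_0,n_1)$. It consists of the lines $\{x=0\}\subset N_j$ and the open strips between them.

The flow $\phi_z(s,w)=(e^zs,w)$ is $(x,y)\mapsto(e^{-z/n_j}x,\,e^{k_jz/n_j}y)$ on $N_j$. It makes $N_j$ a principal $\mathbf R$-bundle over $(-1,1)$, with projection $xy^{1/k_j}$. These intervals glue to a line, so $M\cong\mathbf R^2$.

**The connection.** On each half of $N_j$, the fields (7) are $e_1=s\partial_s$ and $e_2=s\partial_t$, where $t=sw$. The gluing exchanges $e_1$ and $e_1+e_2$. Define $\nabla$ on that half by (5), with $f_0=e_1$ of type $(\lambda_j,\mu_j)$ and $f_1=e_1+e_2$ of type $(\lambda_{j+1},\mu_{j+1})$. Since (5) is symmetric in the two indices, this is compatible with the gluing.

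On $N_j$, the tensor $\nabla-\nabla^0$ has the form (8), with the same constants on both halves. Since $k_j\ge2$ is even, every term of (8) is polynomial. So $\nabla$ extends to an analytic torsion-free connection on $M$. It is preserved on $N_j$ by the fields (1) with $c=0$.

From (5) and $\mu_i\in\{0,\lambda_i\}$ one computes
$$\operatorname{Ric}(f_i,f_i)=0,\qquad\operatorname{Ric}(f_j,f_i)=\mu_j(1+\mu_i)-1-\lambda_i<0\quad(i\ne j).$$
Thus $\det\operatorname{Ric}$ is a nonzero constant multiple of $(\theta^1\wedge\theta^2)^2$, where $\theta^1\wedge\theta^2=-n_jx^{k_j-1}dx\wedge dy$. It vanishes exactly on the lines. So $Z$ is the union of the lines. The Killing fields have rank one there, so by Theorem A and Lemma 2(a) the Killing algebra is $\mathfrak{aff}(\mathbf R)$.

**Automorphisms.** Let $G\cong D_\infty$ be the group of isometries of $\mathbf Z$ preserving $j\mapsto n_j$. An element $g\in G$ acts on $M$ by the maps $N_j\to N_{g(j)}$, $(x,y)\mapsto(\pm x,y)$, with the minus sign when $g$ reverses order. This action preserves $\nabla$, commutes with $\phi$, and is transitive on the set of strips. We claim that
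$$\operatorname{Aut}M=\mathbf R\times G.$$

An automorphism permutes the lines and preserves adjacency. It also preserves the labels $n_j$. Indeed, of the two special elements on a strip, exactly one extends continuously to a given boundary line, and its type determines the label. After composing with an element of $G$, the automorphism preserves every line, and hence preserves $f_0$ and $f_1$ on a strip. There it has the form $(s,t)\mapsto(as,at+b)$. It preserves $\{0<t<s\}$, so $b=0$. It therefore agrees with some $\phi_z$ on an open set, and hence everywhere.

The group $\mathbf R\times G$ acts properly and cocompactly on $M$, and its nontrivial torsion elements have fixed points. So the closed quotients of $M$ are exactly those by torsion-free discrete cocompact subgroups. A nontrivial translation in $G$, together with $\phi_1$, gives a torus. Composing $\phi_1$ with a reflection in $G$ gives a Klein bottle instead. This proves the converse part of Theorem B.

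## 7. Proof of Theorem B

### 7.1. The case $Z=\emptyset$

If $S$ is orientable, this is [GS, Theorem 1]. Otherwise, apply that theorem to the orientation cover $\hat S$. Flatness and the vanishing of torsion descend to $S$. If the lifted connection is Levi-Civita with nonzero constant curvature, then $\pm\operatorname{Ric}$ is a parallel Riemannian metric on $S$ itself.

In the remaining case, a torus acts simply transitively on $\hat S$ by automorphisms. The deck involution $\iota$ and the identity component of $\operatorname{Aut}(\hat S,\nabla)$ generate a Lie group with finitely many components. Choose a maximal compact subgroup containing $\iota$. By the conjugacy of maximal compact subgroups, it contains a conjugate of the torus. Average a Riemannian metric over this compact subgroup. In the linear coordinates defined by the conjugate torus, both the metric and $\nabla$ have constant coefficients, and $\iota$ lifts to a Euclidean motion. This is case 3.

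From now on $Z\ne\emptyset$. By Theorem A, the Killing algebra is $\mathfrak{sl}_2(\mathbf R)$ or $\mathfrak{aff}(\mathbf R)$, and Killing fields are globally defined on the universal cover $\tilde S$.

### 7.2. The algebra $\mathfrak{sl}_2(\mathbf R)$ does not occur

By Lemma 2(a), $Z$ is finite, so $U$ is connected. The isotropy at points of $U$ is nilpotent, because this holds near $Z$. Its kernel is a line field on $U$, radial near each point of $Z$. By the Poincaré–Hopf theorem, $\chi(S)=|Z|>0$, so $\tilde S$ is a sphere. A hyperbolic element of $\mathfrak{sl}_2(\mathbf R)$ vanishes on $\tilde S$ only over $Z$, each time with index $-1$. This is impossible on a sphere.

### 7.3. The algebra $\mathfrak{aff}(\mathbf R)$

**Step 1: strips.** The derived algebra defines a line field on $U$. By Lemma 5 it extends to $S$, as the direction of $\partial_y$, and $Z$ is a finite union of closed leaves. So $\chi(S)=0$. Let $\hat S$ be the torus equal to $S$ or to its orientation cover.

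Closed leaves in $\hat S$ are essential, and disjoint ones are parallel. Let $g\in\pi_1(\hat S)$ be their primitive class. The preimage of $Z$ in $\tilde S$ is a sequence of lines $L_j$, $j\in\mathbf Z$. Let $V_j$ be the open strip between $L_j$ and $L_{j+1}$. Then $\overline{V_j}/\langle g\rangle$ is a compact annulus.

The element $g$ acts trivially on the algebra $\mathfrak e$ of $V_j$. To see this, note that it preserves the tensors $\sigma\in\mathcal T$, regarded as tensors on $\mathfrak e$. Their common stabilizer in $GL(\mathfrak e)$ is an algebraic group whose Lie algebra is zero by (F1), so it is finite. Also $g$ preserves the bracket and the orientation, so it acts by $(e_1,e_2)\mapsto(e_1+w_0e_2,\kappa e_2)$ with $\kappa>0$. Such a map of finite order is the identity.

**Step 2: a global Killing field.** The abelian group $\pi_1(\hat S)$ acts affinely on the line $A+\mathbf RB$. Either it acts by translations, and then it fixes $B$, or it has a fixed point.

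In the first case, $u=\theta^2(B)$ descends to $V_j/\langle g\rangle$. It is nonzero and has no critical point by (4), and it tends to $0$ at the boundary by Lemma 5. This is impossible.

So we may choose $A$ to be defined on $\hat S$. By (1) and Lemma 5, every zero of $A$ is a saddle, with eigenvalues $-1/n$ and $k/n$. Since $\chi(\hat S)=0$, there are no zeros. Hence each $L_j$ is a single orbit of $A$, and $y_0\ne0$ in every chart of Lemma 5.

**Step 3: the geometry of a strip.** Fix an admissible basis $(e_1,e_2)$ on $V_j$. The function $w$ descends to $V_j/\langle g\rangle$ and has no critical point. Near a boundary point, the local basis (7) equals $(e_1+w_0e_2,\kappa e_2)$ for some constants, so
$$w=w_0+\kappa|x|^ky .$$
Thus $w$ extends continuously to the boundary, with constant values $w_0$ on $L_j$ and $w_1$ on $L_{j+1}$. By compactness, $w_0\ne w_1$, and $w$ lies strictly between these values on $V_j$.

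By Lemma 5, $f_0=e_1+w_0e_2$ and $f_1=e_1+w_1e_2$ are distinct special elements. By Lemma 4, **the torsion vanishes** and the connection on $V_j$ is given by (5).

Now use the admissible basis $(f_0,f_1-f_0)$. Then $0<w<1$, and $w$ vanishes on $L_j$. Exchanging the two boundary lines replaces $w$ by $1-w$ and leaves $s=1/|u|$ unchanged.

The map $w:V_j/\langle g\rangle\to(0,1)$ is a proper submersion. Its fibres are therefore core circles, and they are orbits of $A$. So the fibres of $w$ in $V_j$ are single complete orbits of $A$. Since $As=s$, the map
$$(s,w):V_j\to(0,\infty)\times(0,1)\tag{9}$$
is a diffeomorphism.

**Step 4: crossing a line.** Take the chart of Lemma 5 at $p\in L_j$, and let $e_1,e_2$ now denote the fields (7). On each adjacent strip, normalize $w$ as in Step 3 so that it vanishes on $L_j$. On the side $\pm x>0$, the special element belonging to the other boundary line is $e_1+e_2/\kappa_\pm$, where
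$$w=\kappa_\pm|x|^ky .$$
Since $w>0$, both $\kappa_+$ and $\kappa_-$ have the sign of $y_0$. By (6), the coefficients $\gamma_\pm$ in (8) are negative multiples of $\kappa_\pm$. So they are nonzero and have the same sign. On the other hand,
$$\det\big(x\partial_x+\varepsilon y\partial_y,\ \Gamma(\partial_y,\partial_y)\big)=\gamma_\pm\,x|x|^k\qquad(\pm x>0),$$
and the left side is a polynomial. Hence $k$ is an even integer. So $n\ge2$ is an integer and $\varepsilon$ is its parity. The number $n$ is determined by the type of the special element attached to $L_j$ on either side. Call it $n_j$.

The fields (7) are now rational, and $\Gamma$ is polynomial. So the constants in (8) are the same on both sides. By Lemma 4 they determine the second special element and its type. Hence $\kappa_+=\kappa_-=:\kappa$ and $n_{j-1}=n_{j+1}$.

**Step 5: identification with the model.** The maps (9) identify the strips of $\tilde S$ with those of $M(n_0,n_1)$, preserving the connections. Near $p\in L_j$ put
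$$x'=\pm|\kappa|^{1/n}x,\qquad y'=\kappa|\kappa|^{-k/n}y,$$
with the sign chosen so that $x'>0$ on $V_j$. Then $y'>0$, and on both sides $s=|x'|^{-n}$ and $w=(x')^ky'$. So the identification extends across $L_j$ as the local diffeomorphism $(x',y')$ into $N_j$.

The extension takes the flow of $A$ to $\phi$. It therefore maps $L_j$ bijectively onto the line $\{x=0\}$ of $N_j$. Thus $\tilde S\cong M(n_0,n_1)$, and Section 6 gives case 4. ∎

*Proof of the Corollary.* Only case 3 allows torsion. In cases 3 and 4 we have $\chi(S)=0$, and the same holds in case 1 by Benzécri's theorem [Be]. In case 4, $w(1-w)$ is a nonconstant continuous function invariant under all automorphisms, so no orbit is dense. ∎

## 8. The hypotheses

**Dimension two is necessary in Theorem A.** On $\{y>0\}\subset\mathbf R^3$, let $\alpha=e^{-y/|x|}dz$, extended smoothly by zero across $x=0$. Put
$$\nabla_XY=\nabla^0_XY+\alpha(X)Y .$$
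On $\{\pm x>0\}$, the affine fields
$$\partial_z,\qquad x\partial_x+y\partial_y,\qquad x\partial_y\pm z\partial_z$$
preserve $\alpha$ and are independent. The reflection in $x=0$ also preserves $\nabla$. So the local isometries have an open dense orbit. The torsion vanishes to infinite order along $x=0$ without vanishing identically. Hence $\nabla$ is not analytic in any compatible atlas.

**No finite regularity suffices in Theorem B.** Given $r\ge2$, repeat the construction of Section 6 with $\varepsilon_j=0$ and $k_j=n_j=n$, where $n>r$ is not an integer. Write $|x|^n$ in place of $x^n$. The Christoffel symbols are multiples of $|x|^n$ and $x|x|^{2n}$, so they are $C^r$. This gives connections on tori with an open dense orbit of local isometries. They are not locally homogeneous, because $\det\operatorname{Ric}$ vanishes exactly on the lines. They are not of type 4, because their special elements have $1/\lambda\notin\mathbf Z$.

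**Two Killing fields almost suffice.** Outside one degenerate class, Theorems A and B need no transitivity assumption at all.

**Proposition 6.** *Suppose that $\dim\mathfrak k_q\ge2$ for all $q$ in a dense subset of a surface $S$. Then either $\nabla$ is quasihomogeneous, or every point is degenerate. In the second case, $\operatorname{Ric}$ is everywhere symmetric of rank at most one.*

*Proof.* By semicontinuity, $d\ge2$. We first show that every interior point of $Z$ is degenerate and has $\dim K\ge3$. Both conditions are closed, so it suffices to check them on a dense set of such points $q$. We may thus assume that near $q$ there are Killing fields $\partial_y$ and $h\partial_y$ with $dh\ne0$, and that either $h_y(q)\ne0$ or $h_y\equiv0$.

If $h_y(q)\neq0$, the field $(h-h(q))\partial_y$ vanishes at $q$ with exactly one nonzero eigenvalue. If $h_y\equiv0$, centre the coordinates at $q$ and choose the $x$-axis to be an affinely parametrized geodesic. Then (3) gives $C=E=F=0$, and invariance of $\tau$ gives $\tau(\partial_y)=0$. So $y\partial_y$ is Killing. In both cases $q$ is degenerate. Since $K_q$ also contains the jet of $\partial_y$, we have $\dim K_q\ge3$.

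Now suppose that some point is not degenerate. Such points form an open set disjoint from the interior of $Z$, so one of them, $q$, lies in $U$. By (F3), $\mathfrak k_q$ is two-dimensional, $\mathfrak{so}(3)$ or $\mathfrak{sl}_2(\mathbf R)$.

If $d=2$, then $S_{\min}$ misses the interior of $Z$, so (H) holds for every component. Otherwise $d=3$, and the component $W$ of $S_{\min}$ containing $q$ has simple Killing algebra. Then $Z\cap W$ is empty for $\mathfrak{so}(3)$, as in Section 4, and discrete for $\mathfrak{sl}_2(\mathbf R)$, by Lemma 2(a). Again (H) holds. Section 4 gives $W=S$, so $U$ is dense. ∎

The exception is necessary. For any function $D(x)$, the connection whose only nonzero symbols are $\Gamma^y_{xy}=\Gamma^y_{yx}=D(x)$ has the Killing fields $\partial_y$ and $y\partial_y$. It can be flat on an open set without being flat everywhere, and then by Theorem A it is not quasihomogeneous.
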